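# Fractal time random walk and subrecoil laser cooling: a renewal law valid for every number of jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopping transport in amorphous solids and subrecoil laser cooling are both governed by the probability $f_t(r)$ of making $r$ jumps in a time $t$ when waiting times are broadly distributed. The generalized central limit theorem gives this probability for typical $r$, while small and large $r$ have needed separate theories. We give a single formula, built on a tempered Lévy law, whose *relative* error is small for all $r$ at once and for every tail exponent $0<\alpha<2$. For arbitrary mixtures of exponential lifetimes, we bound the error at every finite time, with a constant independent of the mixture. For the two physical models with $\alpha<1$, the error is $O(t^{-\alpha})$, uniformly in $r$ and in the atomic momentum. We also locate the number of jumps at which the usual Lévy formula breaks down.

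## Introduction

In the fractal time random walk [1], charge carriers hop between traps of very unequal depths. In subrecoil laser cooling [2], atoms hop between momenta of very unequal lifetimes. Bardou [3] treated both as renewal processes. For a waiting time tail of exponent $0<\alpha<1$, he obtained the distribution of the number of jumps as
$$f_t(r)\simeq f^{\rm L}_t(r)=\frac{t}{\alpha r^{1+1/\alpha}}\,L_{\alpha,B}\!\left(\frac{t}{r^{1/\alpha}}\right),\tag{1}$$
where the Lévy density $L_{\alpha,B}$ has Laplace transform $e^{-B\sigma^\alpha}$. For a finite variance he obtained a Gaussian. These are long-time limits for typical $r$, without error estimates, and they leave out $1\le\alpha<2$.

Later work has described the atypical values of $r$ one regime at a time. Few jumps result from one very long trapping [4–7], and many jumps are described by a saddle point [8–10]. Each approximation, and each error estimate, is confined to its own regime.

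The aim of this paper is to replace these approximations by one formula, eq. (9), with a relative error controlled uniformly across all regimes. Theorem 1 is a finite-time inequality for every mixture of exponentials, a class that contains both physical models. Theorem 2 extends the uniform asymptotics, without a rate, to all bounded densities with power law tails.

The first part recalls the two mechanisms. The second part constructs the formula and proves the theorems. The third part applies them to transport and cooling, and the fourth part discusses earlier work.

## I. Fractal time random walk and subrecoil cooling: the trap models

### A. Fractal time random walk

A carrier sits behind a barrier whose height $E$ is exponentially distributed with mean $E_0$. It escapes forward at the rate $\lambda=e^{-E/kT}$, in units of the attempt frequency. As in [3], we neglect backward jumps and average over the disorder. Then $\Pr(\lambda\le x)=x^\alpha$ on $[0,1]$, with $\alpha=kT/E_0$.

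### B. Subrecoil laser cooling

At $t=0$ and after each photon scattering, an atom lands at a momentum $p$ with uniform density $\pi(p)$ on $[-p_{\rm trap},p_{\rm trap}]$. In a suitable time unit, it scatters again at the rate $\lambda(p)=|p/p_{\rm trap}|^\beta$. Again $\Pr(\lambda\le x)=x^\alpha$, now with $\alpha=1/\beta$.

### C. Connection with renewal theory

In both cases the waiting times $\tau_1,\tau_2,\dots$ are independent, and their density is a *mixture of exponentials*,
$$\psi(\tau)=\int\lambda e^{-\lambda\tau}\,w(d\lambda),\tag{2}$$
where $w$ is a probability measure on $(0,\infty)$. We call $w(d\lambda)=\alpha\lambda^{\alpha-1}d\lambda$ on $(0,1]$ the *standard trap law*.

Let $S_r=\tau_1+\dots+\tau_r$, with density $\psi^{r*}$, and set
$$f_t(r)=\Pr(S_r\le t<S_{r+1}),\qquad k_t(r,\lambda)=\mathbb E\big[e^{-\lambda(t-S_r)};\,S_r\le t\big].\tag{3}$$
The position distribution of the carriers is $f_t(r)$. The joint distribution of the atomic momentum and the number of scattered photons is $\rho(p,r,t)=\pi(p)\,k_t(r,\lambda(p))$.

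## II. Renewal theory and tempered Lévy laws

### A. General formulae

Let $\psi$ be any density on $(0,\infty)$, with tail $\bar\Psi(\tau)=\Pr(\tau_1>\tau)$ and Laplace transform $\hat\psi$. Define
$$\varphi(\sigma)=-\ln\hat\psi(\sigma),\qquad G(\sigma)=\frac{1-\hat\psi(\sigma)}{\sigma}=\int_0^\infty e^{-\sigma\tau}\bar\Psi(\tau)\,d\tau .$$
The Laplace transforms in $t$ of $f_t(r)$ and $k_t(r,\lambda)$ are $Ge^{-r\varphi}$ and $e^{-r\varphi}/(\sigma+\lambda)$. For $\sigma>0$ we have $G+\sigma G'=-\hat\psi'\ge0$, so that
$$\sigma|G'(\sigma)|\le G(\sigma).\tag{4}$$

To each pair $(t,r)$ we attach a rate $s>0$ and a variance $V\ge0$:
$$t=r\varphi'(s)+\frac1s,\qquad V=r s^2|\varphi''(s)|.\tag{5}$$
The function $\varphi'$ decreases to the lower end $\tau_{\min}$ of the support of $\psi$, which is $0$ for mixtures. Hence $s$ exists and is unique whenever $t>r\tau_{\min}$. The term $1/s$ keeps $s$ positive even when the mean waiting time is finite.

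Write $\sigma=s(1+\zeta)$. Define $h$ and $g$ by $h(0)=h'(0)=g(0)=0$ and
$$h''(\zeta)=\frac{\varphi''(\sigma)}{\varphi''(s)},\qquad g'(\zeta)=\frac{G'(\sigma)}{G'(s)}.\tag{6}$$
Then, exactly,
$$\sigma t-r\varphi(\sigma)=st-r\varphi(s)+\zeta+Vh(\zeta),\qquad G(\sigma)=G(s)-s|G'(s)|\,g(\zeta).\tag{7}$$

For a pure power law, both ratios in (6) equal $(1+\zeta)^{\alpha-2}$. For $0<\alpha\le2$ we therefore define $h_\alpha$ by $h_\alpha''=(1+\zeta)^{\alpha-2}$ and $h_\alpha(0)=h_\alpha'(0)=0$. For $V>0$, let $p_{\alpha,V}$ be the density with
$$\int e^{-\zeta x}p_{\alpha,V}(x)\,dx=e^{Vh_\alpha(\zeta)},\qquad\text{and put}\qquad Q_\alpha(V)=\frac{p_{\alpha,V}(1)}{V}.\tag{8}$$
This is a totally asymmetric stable density, tempered by $e^{-x}$ and centred, with variance $V$. Stable densities are positive inside their support [11], so $p_{\alpha,V}(x)>0$ for $x>0$. For $\alpha<2$, we show below that $Q_\alpha$ extends continuously to $Q_\alpha(0)=1/[e\,\Gamma(2-\alpha)]$.

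The approximation to $f_t(r)$ is
$$\boxed{\;F_\alpha(t,r)=e^{st-r\varphi(s)}\,\big[\,sG(s)\,V+s^2|G'(s)|\,\big]\,Q_\alpha(V).\;}\tag{9}$$
For $\alpha<1$ one has $p_{\alpha,V}(1)=e^{B'-y}L_{\alpha,B'}(y)$, with $B'=V/[\alpha(1-\alpha)]$ and $y=1+\alpha B'$. Two cases are elementary:
$$Q_{1/2}(V)=\frac{2\,e^{-1/(1+2V)}}{\sqrt\pi\,(1+2V)^{3/2}},\qquad Q_2(V)=\frac{e^{-1/(2V)}}{\sqrt{2\pi}\,V^{3/2}}.$$

We shall use one consequence of Karamata's theorem [12]. Suppose that $\bar\Psi$ is regularly varying with index $-\alpha$, $0<\alpha<2$, and put $v=\bar\Psi(1/s)$. As $s\to0$,
$$s^2|G'(s)|\sim\Gamma(2-\alpha)\,v,\qquad s^2|\varphi''(s)|\sim\alpha\Gamma(2-\alpha)\,v,\qquad \frac{s|G'(s)|}{G(s)}\to a=\max(1-\alpha,0).\tag{10}$$
The second relation follows from $\hat\psi''=-2G'-sG''$ and $\hat\psi'^2\le G^2=o(v/s^2)$. In particular, both ratios in (6) tend to $(1+\zeta)^{\alpha-2}$, locally uniformly for real $\zeta>-1$.

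### B. Case of mixtures of exponentials

Here $w$ is arbitrary. Constants $C$ are absolute unless they carry an index.

**A contour common to all mixtures.** The function $\hat\psi(\sigma)=\int\lambda(\lambda+\sigma)^{-1}w(d\lambda)$ maps the upper half-plane into the lower one. Thus $\varphi$ maps the upper half-plane into itself, is positive on $(0,\infty)$ and vanishes at $0^+$. Any such analytic function can be written [13, Theorem 6.2]
$$\varphi(\sigma)=d\,\sigma+\int_{(0,\infty)}\frac{\sigma}{\sigma+\lambda}\,n(d\lambda),\qquad d\ge0,\quad n\ge0 .\tag{11}$$
Also $G(\sigma)=\int(\sigma+\lambda)^{-1}w(d\lambda)$. Differentiating and setting $b=s/(s+\lambda)$, we obtain probability measures $\nu,\tilde\nu$ on $[0,1]$ such that
$$h''(\zeta)=\int\frac{\nu(db)}{(1+b\zeta)^3},\qquad h(\zeta)=\frac12\int\frac{\zeta^2\,\nu(db)}{1+b\zeta},\qquad g'(\zeta)=\int\frac{\tilde\nu(db)}{(1+b\zeta)^2}.\tag{12}$$
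Let $\mathcal H$ be the convex set of all functions $h$ of this form. It contains $h_\alpha$. Indeed, by Euler's integral one may take $\nu(db)\propto b^{1-\alpha}(1-b)^\alpha db$ for $\alpha<2$, and the point mass at $0$ for $\alpha=2$.

For $\zeta=ue^{i\theta}$,
$${\rm Re}\,\frac{\zeta^2}{1+b\zeta}=\frac{u^2(\cos2\theta+bu\cos\theta)}{|1+b\zeta|^2},$$
which is negative for $\pi/2\le|\theta|\le2\pi/3$. Let $\mathcal C$ consist of the two rays $\theta=\pm2\pi/3$, oriented upward, and write $I[\Phi]=(2\pi i)^{-1}\int_{\mathcal C}\Phi\,d\zeta$. On $\mathcal C$ we have $\cos\theta=\cos2\theta=-1/2$ and $1/2\le|1+b\zeta|\le1+bu$. Hence every $h\in\mathcal H$ satisfies there
$$|e^{Vh}|\le E(u):=\exp\Big[-\frac{Vu^2}{4(1+u)}\Big],\qquad |h-\zeta^2/2|\le u^3,\qquad|h'|\le8u.\tag{13}$$
Also $|e^\zeta|=e^{-u/2}$. Splitting the integral at $u=1$ gives
$$\int_0^\infty u^je^{-u/2}E(u)\,du\le C_j(1+V)^{-(j+1)/2},\tag{14}$$
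and for $V\ge1$ this remains true without the factor $e^{-u/2}$.

Call a function $A$ *$M$-regular* if $|A|\le M$ and $|A(\zeta)-A(0)|\le Mu$ on $\mathcal C$. For such a function, (13) gives
$$\big|Ae^{\zeta+Vh}-A(0)e^{V\zeta^2/2}\big|\le M(2u+Vu^3)E(u).\tag{15}$$

We now invert the Laplace transforms along ${\rm Re}\,\sigma=s$. Between this line and $\mathcal C$, we have ${\rm Re}\,h\le0$, and both $G$ and $1/(\sigma+\lambda)$ vanish at infinity. Jordan's lemma therefore folds the line onto $\mathcal C$. With (7) and $\ell=\lambda/s$,
$$f_t(r)=e^{st-r\varphi(s)}\Big\{sG(s)\,I[e^{\zeta+Vh}]-s^2|G'(s)|\,I[g\,e^{\zeta+Vh}]\Big\},\tag{16}$$
$$k_t(r,\lambda)=e^{st-r\varphi(s)}\,I\Big[\frac{e^{\zeta+Vh}}{1+\ell+\zeta}\Big].\tag{17}$$

**The reference functions.** In the same way, $p_{\alpha,V}(x)=I[e^{x\zeta+Vh_\alpha}]$ for $x>0$. Integration by parts gives
$$\frac{p_{\alpha,V}(x)}{V}=-\frac1x\,I[h_\alpha'\,e^{x\zeta+Vh_\alpha}].\tag{18}$$
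So replacing $(h,g)$ by $(h_\alpha,h_\alpha')$ turns (16) into exactly $F_\alpha$.

The right side of (18) is jointly continuous in $\alpha$, $x>0$ and $V\ge0$. At $V=0$, a further integration by parts and Hankel's formula give the value
$$\Lambda(x)=x^{-1-\alpha}e^{-x}/\Gamma(2-\alpha),$$
which is positive for $\alpha<2$. For $V\ge1$ and $0<x\le1$, the estimate (15) with $A=1$ also holds with $e^{x\zeta}$ in place of $e^\zeta$. It gives $p_{\alpha,V}(x)=(2\pi V)^{-1/2}+O(1/V)$. Positivity and compactness then yield
$$p_{\alpha,V}(x)/V\ge c_\alpha(1+V)^{-3/2}\qquad(1/2\le x\le1,\ V\ge0),\tag{19}$$
where $c_\alpha>0$ is bounded below on compact subsets of $0<\alpha<2$. For $V>0$ it follows, on keeping only $z\le1/2$, that
$$K_\alpha(V,\ell):=I\Big[\frac{e^{\zeta+Vh_\alpha}}{1+\ell+\zeta}\Big]=\int_0^\infty e^{-(1+\ell)z}p_{\alpha,V}(1-z)\,dz\ge\frac{c_\alpha V}{3(1+\ell)(1+V)^{3/2}}.\tag{20}$$

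**Comparison.** We measure the distance to a power law at the scale $s$ by
$$\delta_\alpha(s)=\sup_{\zeta\in\mathcal C\,\cup\,\{|\zeta|\le1/2\}}\frac{\max\big(|h''-h_\alpha''|,\ |g'-h_\alpha''|\big)}{(1+|\zeta|)^2}.\tag{21}$$
By (12), $\delta=\delta_\alpha(s)\le12$ for every mixture. Both differences in (21) are analytic for $|\zeta|<1$ and vanish at $0$. Use Cauchy's estimates for $u\le1/4$ and (21) for $u\ge1/4$, then integrate along the rays. This gives a number $\kappa$ with $|\kappa|\le C\delta$ such that, on $\mathcal C$,
$$|h-h_\alpha-\kappa\zeta^3|\le C\delta u^4,\qquad|g-h_\alpha'|\le C\delta(u^2+u^3).\tag{22}$$

The main estimate is that, for every $M$-regular $A$,
$$\big|I[Ae^{\zeta}(e^{Vh}-e^{Vh_\alpha})]\big|\le CM\delta\,V(1+V)^{-5/2}.\tag{23}$$
To prove it, put $h_{[q]}=h_\alpha+q(h-h_\alpha)\in\mathcal H$ and write the integral as
$$V\int_0^1I\big[(h-h_\alpha)\,A\,e^{\zeta+Vh_{[q]}}\big]\,dq .$$
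By (14) and (22), the part $h-h_\alpha-\kappa\zeta^3$ obeys the bound (23). For $V\le1$, so does the part $\kappa\zeta^3$.

For $V\ge1$, note that $I[\zeta^3e^{V\zeta^2/2}]=0$, since the integrand has a primitive vanishing at both ends of $\mathcal C$. Subtracting $A(0)$ times this integral and using (15), we bound the cubic part by
$$CM\delta V\int_0^\infty(u^4+Vu^6)E(u)\,du\le CM\delta V^{-3/2}.$$
This proves (23).

The term containing $g$ is simpler. By (13), (14) and (22),
$$\big|I[ge^{\zeta+Vh}]-I[h_\alpha'e^{\zeta+Vh_\alpha}]\big|\le C\delta\int_0^\infty\big[u^2+u^3+V(u^4+u^5)\big]e^{-u/2}E\,du\le\frac{C\delta}{(1+V)^{3/2}}.$$
Insert this and (23), with $A=1$, into (16). By (4), $(1+V)s^2|G'|\le sGV+s^2|G'|$, and therefore
$$|f_t(r)-F_\alpha(t,r)|\le C\delta\,e^{st-r\varphi(s)}\,\frac{sGV+s^2|G'|}{(1+V)^{5/2}}.\tag{24}$$
We divide by $F_\alpha$ and use (19).

For $k_t$ we apply (23) to $A=1/(1+\ell+\zeta)$, which is $M$-regular with $M=2/(1+\ell)$, and divide by (20). Finally, $\lambda k_t(r,\lambda)\to\psi^{r*}(t)$ and $\ell K_\alpha(V,\ell)\to p_{\alpha,V}(1)$ as $\lambda\to\infty$. We have proved the following.

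**Theorem 1.** *For every mixture of exponentials, every $0<\alpha<2$, every $t>0$ and every integer $r\ge0$,*
$$\boxed{\;\left|\frac{f_t(r)}{F_\alpha(t,r)}-1\right|\le C_\alpha\,\frac{\delta_\alpha(s)}{1+V}.\;}\tag{25}$$
*For $r\ge1$ and all $\lambda\ge0$, the same bound holds for the relative errors in*
$$k_t(r,\lambda)\simeq e^{st-r\varphi(s)}K_\alpha(V,\lambda/s),\qquad\psi^{r*}(t)\simeq s\,e^{st-r\varphi(s)}p_{\alpha,V}(1).\tag{26}$$
*The constant $C_\alpha$ depends only on $\alpha$ and is bounded on compact subsets of $(0,2)$. For $\alpha=2$ and $V>0$, (25) holds with $Ce^{1/(2V)}$ in place of $C_\alpha$.*

**Uniformity in $r$.** The bound is small when the tail looks like a power law at the scale $1/s$, and also when $V$ is large. At long times, one of the two always happens if the tail is regularly varying.

Indeed, the tilted density $e^{-s\tau}\psi(\tau)/\hat\psi(s)$ is again a mixture of exponentials. By the Cauchy–Schwarz inequality its variance is at least its squared mean, that is, $|\varphi''|\ge\varphi'^2$. By (11), $s^2\varphi'(s)$ increases with $s$. Hence, for any $s_0>0$ and $t>1/s_0$,
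$$V\ge(t-1/s)\,s^2\varphi'(s)\ge(t-1/s_0)\,s_0^2\varphi'(s_0)\qquad\text{when }s\ge s_0.\tag{27}$$

If $\bar\Psi$ is regularly varying with index $-\alpha$, then $\delta_\alpha(s)\to0$ as $s\to0$. To see this, note that the functions $h''$ and $g'$ are locally uniformly bounded off $(-\infty,-1]$. Vitali's theorem extends their convergence from real to complex $\zeta$, and the weight in (21) handles large $|\zeta|$. Using (25) for $s\le s_0$, and (25) with (27) for $s\ge s_0$, we get:

**Corollary.** *For every mixture of exponentials whose tail is regularly varying with index $-\alpha\in(-2,0)$, $\ \sup_{r\ge0}|f_t(r)/F_\alpha(t,r)-1|\to0$ as $t\to\infty$.*

For a mixture with finite variance and mean $\mu$, the same argument gives $\delta_2(s)\to0$. Then $f_t(r)/F_2(t,r)\to1$ wherever $V$ stays bounded below. This includes all $r\ge t/\mu-A\sqrt t$ for fixed $A$. Indeed, for small $s$, (5) gives $1\le A\mu s\sqrt t+V(1+o(1))$, and $s\sqrt t=O(\sqrt V)$. So (9) also covers the Gaussian peak and the whole front ahead of it.

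### C. Case of general densities with power law tails

We now drop the assumption (2). Let $\psi$ be bounded and regularly varying with index $-1-\alpha$, $0<\alpha<2$, so that $\psi(\tau)\sim\alpha\bar\Psi(\tau)/\tau$. In this subsection constants may depend on $\psi$.

Fix $c_0<1/\tau_{\min}$ and let $r\le c_0t$. If $s_1$ satisfies $c_0\varphi'(s_1)<1$, then $s\le s_1$ for large $t$. By (10), $V$ is then comparable to $rv$, where $v=\bar\Psi(1/s)$.

To prove that $f_t/F_\alpha\to1$ uniformly, it suffices to treat sequences $t\to\infty$ along which $s$ converges and $V\to V_*\in[0,\infty]$. If $V_*<\infty$ then $s\to0$, since otherwise (5) forces $r\to\infty$ and $V\to\infty$.

**Tilting.** Let $Y_1,\dots,Y_r$ be independent, with density $\psi_s(y)=e^{-y}\psi(y/s)/[s\hat\psi(s)]$ and mean $m=s\varphi'(s)$. The sum $X=\sum_i(Y_i-m)$ has variance $V$ and Laplace transform $e^{Vh}$. Call its density $p_X$. Since $st=1+rm$,
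$$f_t(r)=e^{st-r\varphi(s)}\,\mathbb E\,U(1-X),\qquad U(z)=e^{-z}\,\bar\Psi(z/s)\,\mathbf 1_{z\ge0}.\tag{28}$$
Moreover $\int U=sG$ and $\int zU=s^2|G'|$.

Let $\chi(\omega)=\mathbb Ee^{i\omega Y_1}$. For a small enough $\xi>0$,
$$|\chi(\omega)|\le e^{-cv\min(\omega^2,|\omega|^{\alpha/2})}\quad(|\omega|\le\xi/s),\qquad\int_{|\omega|>\xi/s}|\chi|^jd\omega\le\frac{Ce^{-cj}}{s}\quad(j\ge2).\tag{29}$$
For the first bound when $s\le\xi$, put $T=1/[s\max(1,|\omega|)]$. In $1-|\chi|^2=\mathbb E[1-\cos\omega(Y_1-Y_2)]$, keep only $Y_1/s\in[T/2,T]$ and $Y_2/s\le T/4$. This gives $1-|\chi|^2\ge c\min(\omega^2,1)\bar\Psi(T)$. Potter's bounds [12] give $\bar\Psi(T)\ge cv\max(1,|\omega|)^{\alpha/2}$. For $\xi\le s\le s_1$, the first bound follows from Taylor's formula and compactness.

For the second bound, the Riemann–Lebesgue lemma and compactness give $|\chi|\le1-c$ on the range of integration. Plancherel's identity gives $\int|\chi|^2\le C/s$. We also record that $v\le Cs^{\alpha/2}$, so that
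$$1/s\le C(r/V)^{2/\alpha}\qquad(r\ge1).\tag{30}$$

**The case $V_*>0$.** Here $r\to\infty$. If $V_*<\infty$, then $Vh\to V_*h_\alpha$, so $X$ converges in law to $p_{\alpha,V_*}$. If $V_*=\infty$, then $Vh(\zeta/\sqrt V)\to\zeta^2/2$, so $X/\sqrt V$ converges to the standard Gaussian.

The first bound in (29) dominates the characteristic functions. By (30) and $V\le Cr$, the integral in (29) with $j=r$ vanishes even after multiplication by $\sqrt V$. In both cases the densities therefore converge uniformly.

Let $Z$ have density $U/(sG)$, so that $\mathbb EU(1-X)=sG\;\mathbb E\,p_X(1-Z)$. By (4), $\mathbb EZ\le1$. If $V_*=\infty$, it follows that $\mathbb E\,p_X(1-Z)\sim(2\pi V)^{-1/2}$, in agreement with (9).

If $V_*<\infty$, then by (7) and (10) the Laplace transform of $Z$ tends to $1-ah_\alpha'(\zeta)=(1+\zeta)^{-a}$. Using (18),
$$\mathbb E\,p_X(1-Z)\to I\big[(1-ah_\alpha')\,e^{\zeta+V_*h_\alpha}\big]=(V_*+a)\,Q_\alpha(V_*),$$
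again in agreement with (9).

**The case $V_*=0$.** Now $X\to0$ in probability and $m\to0$. Fix $0<\varepsilon<1/4$. We first show that, for $r\ge1$,
$$p_X(x)\sim V\Lambda(x)\quad\text{uniformly for }\varepsilon\le x\le1 .\tag{31}$$
Take $\eta>0$ with $\varepsilon/(2\eta)>1+2/\alpha$. By (10), $r\psi_s\sim V\Lambda$ locally uniformly on $(0,\infty)$. By Potter's bounds, $r\psi_s\le C_\eta V$ on $[\eta,\infty)$.

The event $\max_iY_i>\eta$ contributes to $p_X(x)$ the amount
$$r\,\mathbb E\Big[\psi_s(y);\ y>\max(\eta,Y_1,\dots,Y_{r-1})\Big],\qquad y=x+m-\sum_{i<r}(Y_i-m).$$
Here $y-x\to0$ in probability, and $\max_{i<r}Y_i\le\eta$ with probability tending to one. This contribution is therefore $V\Lambda(x)(1+o(1))$.

The event $\max_iY_i\le\eta$ contributes nothing if $r=1$. For $r\ge2$, split the variables into two blocks, each of size at least $r/3$. One of the two centred block sums must be at least $\varepsilon/2$. For $y\le\eta$ and $\theta>0$ we have $e^{\theta y}\le1+\theta y+y^2e^{\theta\eta}/\eta^2$, and the right side is positive for $y\geq0$. Choose $e^{\theta\eta}=1/V$. The exponential Chebyshev inequality then shows that a given block has centred sum at least $\varepsilon/2$, with all its variables at most $\eta$, with probability at most $e^{1/\eta^2}V^{\varepsilon/(2\eta)}$.

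By (29) and (30), the other block sum has density at most $CV^{-2/\alpha}$. (For a block of size one, use $\psi_s\le C/s$.) The product of these two bounds is $o(V)$, which proves (31).

We now split the expectation in (28) at $X=\varepsilon$. Since $\bar\Psi$ is monotone and $X\to0$, the part $X<\varepsilon$ equals $e^{-1}v\,[1+O(\varepsilon)+o(1)]$. By (31), the part $X\ge\varepsilon$ equals
$$(1+o(1))\,VQ_\alpha(0)\int_0^{1-\varepsilon}(1-z)^{-1-\alpha}\bar\Psi(z/s)\,dz .$$
The last integral is $sG+O_\varepsilon(s^2|G'|)$, because $|(1-z)^{-1-\alpha}\mathbf 1_{z<1-\varepsilon}-e^{-z}|\le C_\varepsilon ze^{-z}$. By (10), $e^{-1}v\sim Q_\alpha(0)s^2|G'|$. Letting $t\to\infty$ and then $\varepsilon\to0$, we find $\mathbb EU(1-X)\sim Q_\alpha(0)[sGV+s^2|G'|]$, which is (9). This completes the proof of:

**Theorem 2.** *Let $\psi$ be a bounded density, regularly varying with index $-1-\alpha$, $0<\alpha<2$. For every $c_0<1/\tau_{\min}$ (every finite $c_0$ if $\tau_{\min}=0$),*
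$$\boxed{\;\sup_{0\le r\le c_0t}\left|\frac{f_t(r)}{F_\alpha(t,r)}-1\right|\longrightarrow0\qquad(t\to\infty).\;}\tag{32}$$

This includes the Pareto example of [3]. Since $f_t(r)=0$ for $r\ge t/\tau_{\min}$, only the far end of the support is left out.

## III. Application to fractal time random walk and subrecoil cooling

We now take the standard trap law, with $0<\alpha<2$. Constants may depend on $\alpha$.

### A. Biased random walks

**Finite-time accuracy.** Extending the integral over $\lambda$ to infinity gives
$$G'(\sigma)=-\Gamma(1+\alpha)\Gamma(2-\alpha)\,\sigma^{\alpha-2}+\alpha\int_1^\infty\frac{\lambda^{\alpha-1}\,d\lambda}{(\sigma+\lambda)^2},$$
and the last term is analytic for $|\sigma|<1$. For small $\sigma$ in the cut plane, $G$ and $\hat\psi'$ are thus $O(|\sigma|^{\alpha-1})$, $O(|\ln|\sigma||)$ or $O(1)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

We have $-\varphi''=\hat\psi''/\hat\psi-(\hat\psi'/\hat\psi)^2$ and $\hat\psi''=-2G'-\sigma G''$. So $\varphi''$ and $G'$ are both constant multiples of $\sigma^{\alpha-2}[1+O(\vartheta(|\sigma|))]$, where in the three cases
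$$\vartheta(x)=x^\alpha,\qquad x\ln^2x,\qquad x^{2-\alpha}.$$
Where $s|1+\zeta|$ is too large for this expansion, the weight in (21) is $O(s^2)$. Hence, for $s$ below a fixed $s_0$, we have $\delta_\alpha(s)\le C\vartheta(s)$, and $V$ is comparable to $rs^\alpha$.

It remains to maximize $\vartheta(s)/(1+V)$ over $r$, noting that $s\ge1/t$.

- For $\alpha<1$, (5) gives $st\le C(1+V)$. The ratio is at most $Cs^\alpha/(st)\le Ct^{-\alpha}$.
- For $\alpha=1$, $\varphi'(s)\le C\ln t$. By (5), either $s\le2/t$ or $r\ge ct/\ln t$. The ratio is at most $C(\ln t)^3/t$.
- For $\alpha>1$, either $s\le2/t$ or $r\ge ct$. The ratio is at most $Cs^{2-\alpha}/(1+ts^\alpha)\le Ct^{-(2-\alpha)/\alpha}$.

For $s\ge s_0$, (27) gives an error $O(1/t)$. Thus, for all $t\ge2$,
$$\boxed{\;\sup_{r\ge0}\left|\frac{f_t(r)}{F_\alpha(t,r)}-1\right|\le C\,\epsilon_\alpha(t),\qquad\epsilon_\alpha(t)=\begin{cases}t^{-\alpha},&0<\alpha<1,\\ (\ln t)^3/t,&\alpha=1,\\ t^{-(2-\alpha)/\alpha},&1<\alpha<2.\end{cases}\;}\tag{33}$$
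One expression describes the carriers left near the electrode ($V\ll1$), the bulk ($V\approx1$) and the entire front ($V\gg1$). For $\alpha=1/2$ it is elementary, since $G(s)=s^{-1/2}\arctan(s^{-1/2})$.

**Where the Lévy formula fails.** Let $\alpha<1$ and $B=\pi\alpha/\sin\pi\alpha$. Then $G(\sigma)=B\sigma^{\alpha-1}-\alpha/(1-\alpha)+O(\sigma)$, and so
$$\varphi(\sigma)=B\sigma^\alpha+(D+o(1))\,\sigma^\gamma,\qquad\gamma=\min(2\alpha,1).$$
Here $D=B^2/2$ for $\alpha<1/2$, $D=\pi^2/8-1$ for $\alpha=1/2$, and $D=-\alpha/(1-\alpha)$ for $\alpha>1/2$.

The expression (1) has Laplace transform $B\sigma^{\alpha-1}e^{-rB\sigma^\alpha}$. By the derivation of (16), it is *exactly* (9) evaluated with $\varphi_{\rm L}=B\sigma^\alpha$ and $G_{\rm L}=B\sigma^{\alpha-1}$. Let $s_{\rm L}$ be the corresponding root of (5).

For $1\le r=o(t)$, both roots tend to zero and $s\sim s_{\rm L}$. The factors multiplying the exponential in (9) are then asymptotically equal. For the exponential itself,
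$$st-r\varphi(s)=\ln s+\min_{\sigma>0}\,[\sigma t-r\varphi(\sigma)-\ln\sigma].$$
The two minima differ by an amount lying between the values of $-r(\varphi-\varphi_{\rm L})$ at $s$ and at $s_{\rm L}$. This amount is $-(D+o(1))\,rs_{\rm L}^\gamma$.

If $r\gg t^\alpha$, then $s_{\rm L}\sim(\alpha Br/t)^{1/(1-\alpha)}$. If $r=O(t^\alpha)$, both $rs_{\rm L}^\gamma$ and $r(r/t)^{\gamma/(1-\alpha)}$ tend to zero. With (33), we obtain for $1\le r=o(t)$
$$\ln\frac{f_t(r)}{f^{\rm L}_t(r)}=-(D+o(1))\;r\left(\frac{\alpha Br}{t}\right)^{\gamma/(1-\alpha)}+o(1).\tag{34}$$
In this range, eq. (1) is therefore asymptotically exact *if and only if*
$$r=o(t^{\,\alpha_*}),\qquad\alpha_*=\min\Big(\frac{2\alpha}{1+\alpha},\ \frac1{2-\alpha}\Big).\tag{35}$$
For $t^{\alpha_*}\ll r\ll t$ it is wrong by a diverging factor. It overestimates the front when $\alpha\le1/2$ and underestimates it when $\alpha>1/2$.

### B. Subrecoil cooling

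The bounds leading to (33) apply equally to (26). For all $r\ge1$ and all $|p|\le p_{\rm trap}$,
$$\rho(p,r,t)=\pi(p)\,e^{st-r\varphi(s)}\,K_\alpha\big(V,\lambda(p)/s\big)\,\big[1+O(\epsilon_\alpha(t))\big],\tag{36}$$
with one constant for the peak, the tails and every photon number. The case $r=0$ is exactly $\pi(p)e^{-\lambda(p)t}$.

All terms are positive, so summation over $r$ preserves the relative accuracy. It therefore carries over to the sums giving the full momentum distribution, its height, and the renewal density $R(t)=\sum_{r\ge1}\psi^{r*}(t)$, which is proportional to the photocurrent.

For large $V$, (15) gives $K_\alpha(V,\ell)=[1+O(V^{-1/2})]/[(1+\ell)\sqrt{2\pi V}]$. Among the atoms that have scattered exactly $r$ photons, the momentum density is then
$$\frac{\rho(p,r,t)}{f_t(r)}=\frac{\pi(p)}{G(s)\,[s+\lambda(p)]}\,\big[1+O(V^{-1/2})\big],\tag{37}$$
uniformly in $p$. For $\beta=2$ this is a Lorentzian. When $t^{1/2}\ll r\ll t$, its half-width is asymptotic to $(\pi/4)\,p_{\rm trap}\,r/t$. The width is thus set by the mean scattering rate $r/t$ of the selected atoms.

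## IV. Bibliographical notes

*Fractal time and subrecoil cooling.* The models come from [1,2], and their joint treatment and eq. (1) from [3]. The typical fluctuations of renewal numbers are studied in [14,15]. The scaling limits of the momentum distribution were developed further, using infinite ergodic theory, in [16].

*Few jumps.* Local one-big-jump theorems for sums are due to Doney [4] and to Denisov, Dieker and Shneer [5]. See [6] for the Gaussian domain and [17] for a recent version for Lévy processes. Wang, Schulz, Deng and Barkai [7] give separate laws for typical and rare renewal numbers. Relation (31) is a result of this known type, and its proof uses the truncation method of Fuk and Nagaev [18].

*Many jumps.* The closest rigorous work concerns inverse subordinators, the analogue with continuous $r$. Following Jain and Pruitt [19], Doney and Rivero [8] prove a saddle point formula with relative error $o(1)$ in the regime corresponding to $V\to\infty$. For $\alpha<1$ they give a separate stable approximation with an absolute error. Ascione, Savov and Toaldo [9] obtain rates in the saddle point regime, and separate power series. Burov [10] treats the limit $r\to\infty$.

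*Methods.* The saddle point approximation goes back to Daniels [20], and its use with a non-Gaussian reference law to Wood, Booth and Butler [21]. Including a pole in the saddle equation, as in (5), is a classical device [22]. Tempered stable laws are standard [23]. The threshold (35) is an analogue of Linnik's zones of normal convergence [24].

*What is added here.* Each of the three cases in the proof of Theorem 2 uses classical techniques. What is new there is that a single expression matches all three. I have not found in the literature the formula (9), the mixture-independent bound (25), the uniform rates (33) and (36), or the threshold (35).

## Conclusion

The Lévy formula for the number of renewals is the central part of a more general law. That law involves two numbers, the rate $s$ and the variance $V$, and one tempered stable density. For the trap models of transport and cooling it holds for every number of jumps, with a proved relative error, whether the mean waiting time is infinite, marginal or finite.

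Some limits remain. For finite variance, the bound is uninformative when $r$ lies many standard deviations below $t/\mu$, where a one-big-jump term must be added [6]. Outside mixtures of exponentials no rate is proved. The constants have not been evaluated, and the rates (33) are not claimed to be optimal.
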